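\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}

\title{Disjoint Paths and Extremal Distances between Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atkins and McDiarmid proved that, under each of the operations $TBR$, $SPR$ and $rSPR$, the binary trees with $n+1$ labelled leaves form a space of diameter and radius $n-\Theta(\sqrt n)$, in which two random trees are at expected distance $n-\Theta(n^{2/3})$. We give a short, self-contained proof. The amount by which the distance falls short of $n$ is, within a factor of two, the largest number of pairs of leaves that are joined by disjoint paths in both trees. The key to this is a parity argument. The number of such pairs is then estimated by elementary counting, which in the random case rests on swapping two labels. The method also covers agreement forests of more than two trees.
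\end{abstract}

\maketitle

\section{Introduction}

Phylogenetic trees are often compared by counting how many times a subtree must be cut off and reattached in order to turn one tree into the other. Allen and Steel~\cite{AS} showed that, for trees with $n+1$ leaves, the largest distance of this kind lies between $n/2-o(n)$ and $n-2$. Ding, Gr\"unewald and Humphries~\cite{DGH} found it to be $n-\Theta(\sqrt n)$ for the unrooted operations. Atkins and McDiarmid~\cite{AM} extended this to the rooted operation and to the radius, and showed that the average distance is $n-\Theta(n^{2/3})$.

Here we give a simpler proof of the two main theorems of~\cite{AM}. The original argument passes through the rooted and unrooted agreement forest theorems. We work only with pairs of leaves, and three steps become much shorter.
\begin{itemize}
\item A move imposes one parity condition on a set of leaves, so $d$ moves impose $d$ linear equations modulo $2$. This replaces unrooted agreement forests (Lemma~\ref{lem:parity}).
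\item Swaps of two labels that raise a quantity are, on average, as numerous as swaps that lower it. This replaces the conditional probability estimates for `super pairs' in~\cite{AM}, and lets one observation give both upper bounds (Lemma~\ref{lem:swap}).
\item A tree far from a given tree can be written down directly, without the system of base-$b$ permutations in~\cite{AM} (Lemma~\ref{lem:far}).
\end{itemize}

Several ingredients are borrowed. Lemma~\ref{lem:merge} is a special case of a theorem of Bordewich and Semple~\cite{BS}, and we prove it by the usual merging argument. The idea of cutting the trees into parts of comparable size, and the counts in Lemmas~\ref{lem:always}, \ref{lem:cuts} and~\ref{lem:mean}, are taken from~\cite{AM}. The tree in Lemma~\ref{lem:far} is a variant of the grid-like examples in~\cite{AM,DGH}. The pairing of an even set of leaves by disjoint paths is familiar from the path sets of Hadamard conjugation~\cite{HP,HS}. Our swapping argument is an instance of the switching method; Bukh and Rudenko~\cite{BR} treat a similar matching problem by Poissonisation. No result of these papers is assumed below.

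\subsection{Binary Trees}

Throughout, $n\ge3$, $X=\{0,1,\dots,n\}$ and $N=n+1$. Let $\B(X)$ be the set of trees whose vertices have degree $1$ or $3$ and whose leaves are labelled bijectively by $X$, taken up to label-preserving isomorphism. The leaf $0$ is the \emph{root}. For $A\in\B(X)$ and non-empty $S\subseteq X$, the \emph{span} $A|S$ is the smallest subtree of $A$ containing $S$. Suppressing its vertices of degree $2$ gives a tree $A/S$. Disjoint paths or subtrees are always vertex-disjoint.

\subsection{Subtree Transfer Operations}

A $TBR$ move (tree bisection and reconnection) deletes an edge, suppresses the vertices of degree $2$, and joins the two components by a new edge. In each component the new edge ends at a new vertex subdividing an edge, or at the only vertex if there is just one.

An $SPR$ move (subtree prune and regraft) deletes an edge $xy$, where $x$ is not a leaf, and suppresses $x$. It then subdivides an edge of the component not containing $y$, and joins the new vertex to $y$. It is an $rSPR$ move (a rooted $SPR$ move) if the root lies in the component not containing $y$. Every $SPR$ move is a $TBR$ move.

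\subsection{Tree Metrics}

For $\chi\in\{TBR,SPR,rSPR\}$, let $d_\chi(A,B)$ be the least number of $\chi$ moves taking $A$ to $B$. Then
\begin{equation}\label{eq:chain}
d_{TBR}(A,B)\le d_{SPR}(A,B)\le d_{rSPR}(A,B).
\end{equation}
The \emph{diameter} and \emph{radius} of $\B(X)$ are
\[
D_\chi(n)=\max_A\max_B d_\chi(A,B)
\qquad\text{and}\qquad
R_\chi(n)=\min_A\max_B d_\chi(A,B).
\]

\subsection{Main Theorems}

We prove the theorems of Atkins and McDiarmid in the following form. The constants are chosen for convenience, and the explicit constants in~\cite{AM} are somewhat better.

\begin{thm}\label{thm:extreme}
Let $\chi\in\{TBR,SPR,rSPR\}$. Then
\[
n-8\sqrt N\le R_\chi(n)\le D_\chi(n)\le n-\tfrac1{16}\sqrt N .
\]
In particular, the radius and the diameter are $n-\Theta(\sqrt n)$.
\end{thm}

\begin{thm}\label{thm:random}
Let $\chi\in\{TBR,SPR,rSPR\}$, and let $A,B$ be independent and uniformly distributed in $\B(X)$. Then
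\[
n-13N^{2/3}\le\E[d_\chi(A,B)]\le n-\tfrac1{10}(N^{1/3}-1)^2 .
\]
In particular, the expected distance is $n-\Theta(n^{2/3})$.
\end{thm}

Both theorems come down to estimates for one parameter.

\begin{defn}
A \emph{linkage} of a tree in $\B(X)$ is a set of pairs of distinct labels such that the paths joining the pairs are disjoint. Let $\nu(A,B)$ be the largest number of pairs in a common linkage of $A$ and $B$.
\end{defn}

By~\eqref{eq:chain} and Lemmas~\ref{lem:merge} and~\ref{lem:parity} below, all three distances satisfy
\[
n-2\nu(A,B)\le d_\chi(A,B)\le n-\nu(A,B).
\]
The four estimates for $\nu$ are Lemmas~\ref{lem:always}, \ref{lem:swap}, \ref{lem:far} and~\ref{lem:mean}, and they complete the proof. Section~\ref{sec:many} is a supplement on more than two trees.

\section{Upper Bound for the Diameter}

This section proves the upper bound in Theorem~\ref{thm:extreme}. We first show that each pair in a common linkage saves a move.

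\begin{lem}\label{lem:merge}
For all $A,B\in\B(X)$ we have $d_{rSPR}(A,B)\le n-\nu(A,B)$.
\end{lem}

\begin{proof}
Suppose that $X$ is partitioned into a set $S\ni0$ and $r$ blocks of size at most $2$, that these $r+1$ sets have disjoint spans in each tree, and that $A/S=B/S$. We show by induction on $r$ that $d_{rSPR}(A,B)\le r$. The lemma follows by taking the pairs of a largest common linkage together with the remaining singletons, for which $r=n-\nu(A,B)$.

If $r=0$ then $A=B$. Otherwise choose a block $L$ whose span in $B$ is nearest to $B|S$, so that $B|(S\cup L)$ avoids the spans of the other blocks. In $A$, let $y$ be the vertex of $A|L$ nearest the root, and let $x$ be the next vertex towards the root. The edge $xy$ lies in no span. Prune at this edge, and regraft $y$ onto the span of $S$, within the edge of $A/S=B/S$ to which $L$ is attached in $B$. (If $S=\{0\}$, regraft onto the edge at the root, or do nothing if $x$ is the root.)

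Since $|L|\le2$, the resulting tree $A'$ has $A'/(S\cup L)=B/(S\cup L)$. The path between the spans of $S$ and $L$ in $A'$ meets no other span. So the induction hypothesis applies to $A'$, $B$ and $S\cup L$.
\end{proof}

\begin{lem}\label{lem:divide}
Let $b$ be real, with $1\le b\le N$. By deleting edges, any tree in $\B(X)$ can be divided into connected parts, each with at least $b$ and fewer than $3b$ labels. In particular there are at most $N/b$ parts.
\end{lem}

\begin{proof}
Delete edges for as long as this can be done with every component keeping at least $b$ labels. In a final component, each edge has a side with fewer than $b$ labels; direct the edge away from such a side. Some vertex has no outgoing edge, and each branch at that vertex carries fewer than $b$ labels. There are at most three branches, and at most one if the vertex is itself labelled.
\end{proof}

Divide both $A$ and $B$ in this way, with the same $b$. Form a \emph{table} whose rows are the parts of $A$ and whose columns are the parts of $B$, and write each label in the cell given by its two parts. A \emph{collision} is a pair of labels in the same cell. A \emph{matching} is a set of collisions lying in distinct rows and distinct columns. Let $\mu$ be the size of a largest matching. The parts are connected and disjoint, so every matching is a common linkage, and $\nu(A,B)\ge\mu$.

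Fix a largest matching. Call a label \emph{free} if neither its row nor its column contains a collision of this matching. The matching occupies $\mu$ rows and $\mu$ columns and cannot be extended, so
\begin{equation}\label{eq:free}
\text{at least $N-6b\mu$ labels are free, and they lie in distinct cells.}
\end{equation}

\begin{lem}\label{lem:always}
For all $A,B\in\B(X)$ we have $\nu(A,B)\ge\frac1{16}\sqrt N$.
\end{lem}

\begin{proof}
Take $b=2\sqrt N$. There are at most $(N/b)^2=N/4$ cells, so~\eqref{eq:free} gives $N-12\mu\sqrt N\le N/4$.
\end{proof}

Lemmas~\ref{lem:merge} and~\ref{lem:always}, with~\eqref{eq:chain}, give the upper bound in Theorem~\ref{thm:extreme}.

\section{Upper Bound for the Expected Distance}

The upper bound in Theorem~\ref{thm:random} also comes from~\eqref{eq:free}. Permuting the labels of a uniformly random tree by an independent permutation does not change its distribution. We may therefore fix both trees and randomise only the labelling of the second.

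\begin{lem}\label{lem:swap}
Fix $A\in\B(X)$, and let $B$ be a uniformly random labelling of a fixed binary tree with $N$ leaves. Then $\E[\nu(A,B)]\ge\frac1{10}(N^{1/3}-1)^2$.
\end{lem}

\begin{proof}
Take $b=N^{1/3}$ and divide both trees before $B$ is labelled, so that $\mu$ is a function of the labelling. Call $(x,z)\in X^2$ a \emph{gain} if swapping the labels $x$ and $z$ in $B$ increases $\mu$, and a \emph{loss} if it decreases $\mu$. Repeating a swap undoes it. Hence, summed over all labellings, the number of gains equals the number of losses.

Now fix a labelling and a largest matching. In a loss, $x$ or $z$ must be one of the $2\mu$ labels in the matching. So there are at most $4N\mu$ losses.

To obtain a gain, choose a free label $y$, a label $x\ne y$ in its row, and a label $z\ne y$ in its column. Neither $x$ nor $z$ belongs to the matching, and swapping them brings $x$ into the cell of $y$. The collision $\{x,y\}$ then extends the matching. Moreover $(x,z)$ determines $y$, as the only free label in the row of $x$ and the column of $z$. By~\eqref{eq:free}, there are at least $(b-1)^2(N-6b\mu)$ gains.

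Taking expectations,
\[
(b-1)^2\big(N-6b\,\E[\mu]\big)\le4N\,\E[\mu].
\]
Since $6b(b-1)^2\le6N$, it follows that $\E[\mu]\ge(b-1)^2/10$.
\end{proof}

Lemmas~\ref{lem:merge} and~\ref{lem:swap} give the upper bound in Theorem~\ref{thm:random}.

\section{Lower Bound for the Radius}

To prove the lower bound in Theorem~\ref{thm:extreme}, we show that a short sequence of moves must leave a large linkage intact.

\begin{lem}\label{lem:parity}
For all $A,B\in\B(X)$ we have $d_{TBR}(A,B)\ge n-2\nu(A,B)$.
\end{lem}

\begin{proof}
Suppose that $d$ $TBR$ moves take $A$ to $B$. Let $S_i$ be the set of labels on one side of the edge deleted in the $i$th move, and let $S_0=X$. The conditions
\[
|Y\cap S_i|\equiv0\pmod2\qquad(i=0,1,\dots,d)
\]
on a set $Y\subseteq X$ are $d+1$ homogeneous linear equations in $n+1$ unknowns over $\mathbb F_2$. Setting all the free variables equal to $1$ gives a solution with $|Y|\ge n-d$.

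Call an edge of $A$ \emph{odd} if each side of it contains an odd number of elements of $Y$. Since $|Y|$ is even, every vertex of degree $3$ meets zero or two odd edges, and a leaf meets an odd edge exactly when it lies in $Y$. So the odd edges form disjoint paths that pair up $Y$, and these pairs are a linkage of $A$.

This linkage survives each move in turn. At most one of its paths can use the edge deleted in the $i$th move, and if one did then $|Y\cap S_i|$ would be odd. So none does, and suppressing vertices, subdividing edges and adding the new edge all keep the paths disjoint. Thus we have a linkage of $B$ too, and $2\nu(A,B)\ge|Y|\ge n-d$.
\end{proof}

\begin{lem}\label{lem:cuts}
Delete a total of $c$ edges from $A$ and $B$, and suppose that $Z$ pairs of labels remain connected in both trees. Then $\nu(A,B)\le c+Z$.
\end{lem}

\begin{proof}
In a common linkage, each deleted edge separates at most one pair.
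\end{proof}

\begin{lem}\label{lem:far}
For every $A\in\B(X)$ there is $B\in\B(X)$ with $\nu(A,B)\le4\sqrt N$.
\end{lem}

\begin{proof}
Divide $A$ using $b=\sqrt N$, which deletes fewer than $\sqrt N$ edges. Number the labels within each part $1,2,3,\dots$, and let $X_j$ be the set of labels numbered $j$. There are fewer than $3\sqrt N$ such sets.

Let $B$ be a caterpillar (a tree whose non-leaf vertices form a path) whose leaves, read from one end, are the elements of $X_1$, then those of $X_2$, and so on. Deleting fewer than $3\sqrt N$ edges of $B$ separates the sets $X_j$ from one another. No two labels lie both in one part of $A$ and in one set $X_j$, so Lemma~\ref{lem:cuts} applies with $Z=0$.
\end{proof}

Lemmas~\ref{lem:parity} and~\ref{lem:far} give $R_\chi(n)\ge n-8\sqrt N$, completing the proof of Theorem~\ref{thm:extreme}.

\section{Lower Bound for the Expected Distance}

The last estimate uses the same table as Lemma~\ref{lem:swap}.

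\begin{lem}\label{lem:mean}
For $A$ and $B$ as in Lemma~\ref{lem:swap}, we have $\E[\nu(A,B)]\le\frac{13}2N^{2/3}$.
\end{lem}

\begin{proof}
With $b=N^{1/3}$, fewer than $2N/b$ edges are deleted. At most $3bN/2$ pairs of labels share a row. If one label of a pair falls in a column with $s$ labels, then the other joins it with probability $(s-1)/(N-1)\le s/N<3b/N$. So the expected number of collisions is at most $9b^2/2$, and Lemma~\ref{lem:cuts} gives $\E[\nu(A,B)]\le2N/b+9b^2/2$.
\end{proof}

Lemmas~\ref{lem:parity} and~\ref{lem:mean} give $\E[d_\chi(A,B)]\ge n-13N^{2/3}$, completing the proof of Theorem~\ref{thm:random}.

\section{More than Two Trees}\label{sec:many}

Atkins and McDiarmid also treat $k$ trees of prescribed shapes, and we show here that the same method applies. Let $\A=(A_1,\dots,A_k)$ be trees in $\B(X)$. An \emph{unrooted agreement forest} is a partition of $X$ into blocks whose spans are disjoint in every $A_i$, such that for each block $L$ the tree $A_i/L$ does not depend on $i$. It is \emph{rooted} if $A_i/(L\cup\{0\})$ also does not depend on $i$. Let $M(\A)$ and $M_r(\A)$ be the least numbers of blocks in the two cases.

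\begin{thm}
Fix $k\ge2$, and let $\A$ range over the labellings of $k$ given binary trees, each with $N$ leaves. Each of $M(\A)$ and $M_r(\A)$ has maximum $n-\Theta(n^{1/k})$ and mean $n-\Theta(n^{2/(k+1)})$, with implied constants depending only on $k$.
\end{thm}

\begin{proof}
Assume that $N$ is large, and let $\nu$ be the size of a largest linkage common to all $k$ trees. Then
\[
N-2\nu\le M(\A)\le M_r(\A)\le N-\nu .
\]
Indeed, a common linkage and the remaining singletons form a rooted agreement forest. Conversely, drop one label from each odd-sized block $L$ of an unrooted agreement forest, and pair up the rest of each block in the common tree $A_i/L$ by means of odd edges, as in Lemma~\ref{lem:parity}. This gives a common linkage. It therefore suffices to estimate $\nu$.

The table is now $k$-dimensional, and the collisions of a matching must lie in distinct parts of every tree. Lemma~\ref{lem:cuts} holds for $k$ trees with the same proof, and~\eqref{eq:free} holds with $3kb$ in place of $6b$.

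\emph{Every labelling.} With $b=2N^{1-1/k}$ there are at most $N/4$ cells, so $\nu\ge\mu\ge N^{1/k}/(8k)$.

\emph{A random labelling.} Take $b=N^{(k-1)/(k+1)}$. Lemma~\ref{lem:cuts} gives
\[
\E[\nu]\le\frac{kN}b+\frac{N^2}2\Big(\frac{3b}N\Big)^k=O(N^{2/(k+1)}).
\]
For the other direction, let $(x,z_2,\dots,z_k)\in X^k$ act by swapping $x$ with $z_i$ in $A_i$ for each $i\ge2$. As in Lemma~\ref{lem:swap}, at most $2k\mu N^{k-1}$ tuples are losses. We obtain distinct gains by choosing a free label $y$, then $x\ne y$ in its part of $A_1$, and each $z_i\ne y$ in its part of $A_i$. Hence
\[
(b-1)^k\big(N-3kb\,\E[\mu]\big)\le2kN^{k-1}\,\E[\mu].
\]
As $b^{k+1}=N^{k-1}$, this gives $\E[\nu]\ge\E[\mu]\ge(b-1)^k/(5kN^{k-2})=\Omega(N^{2/(k+1)})$.

\emph{An extremal labelling.} Put $g=\lceil N^{1/k}\rceil$ and divide the trees using $b=N/(6g)$. We label them one at a time, so that the table formed by the first $i$ trees has at most $g^{k-i}$ labels in each cell. For $i=0$ there is a single cell $X$, and $N\le g^k$.

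Before labelling tree $i$, split each current cell into at most $g^{k-i}$ groups of size at most $g$. Following the packing argument of Sauer and Spencer~\cite{SS}, label tree $i$ so that as few pairs as possible share both a group and a part. Suppose that $x$ is in such a pair. Fewer than $3bg$ labels lie in parts meeting the group of $x$, and fewer than $3bg$ lie in groups meeting the part of $x$. Since $6bg=N$, some label $z$ does neither. After swapping $x$ and $z$, neither of them is in such a pair, which contradicts minimality. So each part takes at most one label from each group, and the new cells have at most $g^{k-i}$ labels.

At the end there are no collisions, and Lemma~\ref{lem:cuts} gives $\nu\le kN/b=6kg$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
B.~L. Allen, M. Steel:
Subtree transfer operations and their induced metrics on evolutionary trees,
Ann. Comb. \textbf{5} (2001) 1--15.

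\bibitem{AM}
R. Atkins, C. McDiarmid:
Extremal distances for subtree transfer operations in binary trees,
Ann. Comb. \textbf{23} (2019) 1--26. Our comparisons are with the 2015 preprint, arXiv:1509.00669.

\bibitem{BS}
M. Bordewich, C. Semple:
On the computational complexity of the rooted subtree prune and regraft distance,
Ann. Comb. \textbf{8} (2004) 409--423.

\bibitem{BR}
B. Bukh, O. Rudenko:
Order-isomorphic twins in permutations,
arXiv:2003.00363.

\bibitem{DGH}
Y. Ding, S. Gr\"unewald, P.~J. Humphries:
On agreement forests,
J. Combin. Theory Ser. A \textbf{118} (2011) 2059--2065.

\bibitem{HP}
M.~D. Hendy, D. Penny:
Spectral analysis of phylogenetic data,
J. Classification \textbf{10} (1993) 5--24.

\bibitem{HS}
M.~D. Hendy, S. Snir:
Hadamard conjugation for the Kimura 3ST model: combinatorial proof using pathsets,
arXiv:q-bio/0505055.

\bibitem{SS}
N. Sauer, J. Spencer:
Edge disjoint placement of graphs,
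J. Combin. Theory Ser. B \textbf{25} (1978) 295--302.

\end{thebibliography}

\end{document}
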